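\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage{geometry}

\title{The Ricci tensor of homogeneous pseudo-K\"ahler\\ and pseudo-Riemannian Sasaki manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{{\lie g}}
\newcommand{\h}{{\lie h}}
\newcommand{\q}{{\lie q}}
\newcommand{\rr}{{\lie r}}
\newcommand{\s}{{\lie s}}
\newcommand{\Lie}{\mathcal{L}}
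\newcommand{\hook}{\lrcorner\,}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\Span}[1]{\operatorname{Span}\left\{#1\right\}}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\rk}{rank}

\begin{document}
\maketitle

\begin{abstract}
We prove that every left-invariant pseudo-K\"ahler metric on a unimodular Lie group is Ricci-flat. More generally, a homogeneous pseudo-K\"ahler manifold of a unimodular group with compact isotropy fibres holomorphically over a flag domain, with Ricci-flat solvmanifolds as fibres, and its Ricci form is pulled back from the base. A similar theorem holds for Sasaki manifolds of any signature. It classifies the Einstein ones, and shows that a unimodular Sasaki Lie algebra is either simple of dimension three, or solvable and $\eta$-Einstein with central Reeb vector.

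For an arbitrary solvable Lie algebra with a complex structure, we show that a pseudo-K\"ahler-Einstein metric with nonzero scalar curvature exists if and only if the logarithm of the modular function has nondegenerate complex Hessian. We deduce that every completely solvable Sasaki-Einstein solvmanifold is an explicit extension of a pseudo-K\"ahler Ricci soliton.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnotetext{\emph{MSC class 2020}: \emph{Primary} 53C25; \emph{Secondary} 53C30, 53C50, 32M10, 22E25}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section*{Introduction}
The structure of homogeneous K\"ahler manifolds is completely known \cite{DN}. One of the foundations of the theory is the work of Hano \cite{Hano} on unimodular groups, a class that contains every group with a lattice. He proved that a left-invariant K\"ahler metric on such a group is flat, and that a unimodular group acting transitively and effectively on a K\"ahler manifold with nondegenerate Ricci tensor is semisimple. Alekseevsky, Hasegawa and Kamishima \cite{AHK} used these results to describe the Riemannian homogeneous Sasaki manifolds of unimodular groups.

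Much less is known in indefinite signature. Dorfmeister and Guan treated compact homogeneous pseudo-K\"ahler manifolds and those with a reductive transitive group \cite{DG1,DG2}. Fino, Parton and Salamon proved that nilpotent pseudo-K\"ahler Lie algebras are Ricci-flat \cite{FPS}. The same conclusion has since been reached for certain compact solvmanifolds \cite{Yamada}, and for unimodular Lie algebras that have dimension four \cite{Ovando}, have an abelian complex structure \cite{BS}, or are almost abelian \cite{CG}. Pseudo-Riemannian Sasaki solvmanifolds were studied by Conti, Rossi and Segnan Dalmasso \cite{CRS1}, with a view to Einstein metrics. They work with the class of \emph{$\lie z$-standard} Lie algebras, which have a nilpotent ideal of codimension one, and in \cite{CRS2} they characterize the Einstein metrics in that class.

In this paper we dispense with such an ansatz. Our main result (Theorem~\ref{thm:main}) extends Hano's theory to every signature. Suppose that a unimodular group $G$ with radical $R$ acts transitively, with compact isotropy, on a pseudo-K\"ahler or Sasaki manifold. Then the manifold fibres holomorphically over a homogeneous space of the semisimple group $G/R$, and the (transverse) Ricci form is pulled back from the base. In the pseudo-K\"ahler case the base is a flag domain, and the fibres are nondegenerate and Ricci-flat. It follows that the Sasaki-Einstein manifolds of this type are locally the canonical circle bundles over flag domains (Corollary~\ref{cor:einstein}).

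For left-invariant structures, we obtain that every unimodular pseudo-K\"ahler Lie algebra is Ricci-flat, and isometric to a nilpotent one if it is completely solvable (Theorem~\ref{thm:ricciflat}). We also show that a unimodular Sasaki Lie algebra is $\lie{su}(2)$, $\lie{sl}(2,\R)$ or a central extension of a Ricci-flat solvable Lie algebra (Theorem~\ref{thm:sasaki}).

We then turn to Einstein metrics on solvable Lie algebras, which cannot be unimodular unless they are Ricci-flat. We prove that a complex structure $J$ admits a pseudo-K\"ahler-Einstein metric with nonzero scalar curvature exactly when the form $d(\Tr\ad\circ J)$ is nondegenerate (Theorem~\ref{thm:existence}). On Lie algebras of Iwasawa type, it suffices that $J$ be compatible with some exact symplectic form (Corollary~\ref{cor:iwasawa}); the positive-definite counterpart belongs to the theory of bounded homogeneous domains \cite{PS,Nakajima}. Finally, we show that all completely solvable Sasaki-Einstein Lie algebras arise, up to isometry, from pseudo-K\"ahler Ricci solitons in three dimensions less (Theorem~\ref{thm:soliton}), and that the $\lie z$-standard condition is no restriction on Einstein metrics when the nilradical has codimension one (Corollary~\ref{cor:rankone}). We do not classify the nilpotent Lie algebras and solitons to which these theorems reduce.

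The proofs replace positivity of the metric with algebraic properties of an action on the dual of the Lie algebra. For unimodular symplectic Lie groups this action is classical \cite{Chu,LM}. We combine it with Pukanszky's condition on polarizations \cite{Pukanszky} and with Auslander's use of algebraic hulls of affine actions \cite{Auslander}. The residue argument in Section~\ref{sec:existence} is modelled on Sato's structure theorem for the $a$-function of a prehomogeneous vector space \cite{Sato}, and the reduction in Section~\ref{sec:construction} follows the pattern of Pyatetskii-Shapiro \cite{PS}. Homogeneous domains with indefinite Koszul form have been studied from the point of view of complex analysis by Penney \cite{Penney}.

\section{Homogeneous pseudo-K\"ahler and Sasaki structures}
In this section we fix conventions and translate both geometries into the same algebraic language.

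For a pseudo-K\"ahler structure $(g,J,\omega)$ we write $\omega=g(\cdot,J\cdot)$, and $\rho=\ric(\cdot,J\cdot)$ for the Ricci form. For a Sasaki structure $(\phi,\xi,\eta,g)$ in dimension $2n+1\geq3$ we follow \cite{CRS1}, so that $g(\xi,\xi)=1$ and $d\eta=2g(\cdot,\phi\cdot)$. The local spaces of leaves of $\xi$ are pseudo-K\"ahler, and their Ricci tensor $\ric^T$ satisfies
\begin{equation}\label{eqn:transverse}
\ric=\ric^T-2g+(2n+2)\,\eta\otimes\eta
\end{equation}
(see \cite{BG,CRS2}). Thus $g$ is Einstein if and only if the transverse Ricci form equals $(n+1)d\eta$. Conversely, the central extension of a pseudo-K\"ahler Lie algebra by $2\omega$ is Sasaki. Two Lie algebras with such structures are called \emph{isometric} if there is a structure-preserving diffeomorphism between the simply connected groups.

Our sign convention is $d\alpha(x,y)=-\alpha([x,y])$, and $\Lie_x\alpha=x\hook d\alpha$ denotes the coadjoint action. The following notion is called a weak dipolarization in \cite{Kaneyuki}.

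\begin{definition}
A \emph{dipolarization} of a complex Lie algebra $\g$ consists of a closed $2$-form $\omega$, with kernel $\h$, and two $\omega$-isotropic subalgebras $\q_\pm$ such that $\q_++\q_-=\g$ and $\q_+\cap\q_-=\h$. It is \emph{effective} if $\h$ contains no nonzero ideal of $\g$. Its \emph{Koszul form} is the element $\psi\in\g^*$ given by
\[\psi(x)=\pm\Tr(\ad x|\g/\q_\pm),\qquad x\in\q_\pm.\]
\end{definition}
The two formulae agree on $\h$, because $\omega$ puts $\g/\q_+\cong\q_-/\h$ and $\g/\q_-\cong\q_+/\h$ in duality. We write $n$ for the dimension of these spaces.

Let a connected Lie group $G$ act effectively on $M=G/K$. An invariant pseudo-K\"ahler structure defines an effective dipolarization of $\g^\C$, with $\h=\lie k^\C$ and $\q_\pm/\h$ the $\pm i$-eigenspaces of $J$. An invariant Sasaki structure defines a dipolarization in the same way, with $\omega=d\eta$ and $\h=\lie k^\C\oplus\C\xi$. The Ricci form only depends on the complex structure and the volume form, so Koszul's formula \cite{Koszul} holds in any signature: the (transverse) Ricci form is
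\begin{equation}\label{eqn:koszul}
\rho=i\,d\psi.
\end{equation}
On a Lie algebra with a complex structure this reads
\begin{equation}\label{eqn:realkoszul}
\rho=\tfrac12d\kappa,\qquad \kappa(x)=\Tr\ad(Jx)-\Tr(J\ad x).
\end{equation}

\begin{remark}\label{rem:effective}
In the Sasaki case, let $\lie i$ be an ideal contained in $\h$. Then $[\g^\C,\lie i]\subset\lie i\cap\ker\eta\subset\lie k^\C$. Hence $\lie i\cap\ker\eta$ is an ideal, which must be zero, and $\lie i$ is central of dimension at most one. Dividing by the largest such ideal makes the dipolarization effective, without changing $\psi$ or the semisimple quotient of the Lie algebra.
\end{remark}

A closed $2$-form $\omega$ on a Lie algebra $\g$ determines a cocycle $x\mapsto x\hook\omega$ with values in $\g^*$. We obtain an affine action of the simply connected group $G$ on $\g^*$, whose linear part is the coadjoint action. Its infinitesimal generators are
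\begin{equation}\label{eqn:action}
x\cdot f=x\hook\omega_f,\qquad \omega_f=\omega+df.
\end{equation}
Since $d(x\cdot f)=\Lie_x\omega_f$, the map $f\mapsto\omega_f$ is equivariant. If $\omega=d\eta$, the map $f\mapsto\eta+f$ identifies this action with the coadjoint action.

We will use the following facts on connected complex linear algebraic groups (see \cite{Borel,Mostow}). A superscript $0$ denotes the identity component.
\begin{enumerate}
\item[(A1)] A linear Lie algebra and its algebraic hull have the same derived algebra. Subalgebras generated by algebraic subalgebras are algebraic, and so are all subalgebras of the Lie algebra of a unipotent group.
\item[(A2)] The group is the semidirect product of a reductive \emph{Levi subgroup} and the unipotent radical. Every connected reductive subgroup is conjugate to a subgroup of a given Levi subgroup. An affine action of a reductive group has a fixed point.
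\item[(A3)] If $T$ is a maximal torus and $N$ a closed connected normal subgroup, then $(T\cap N)^0$ is a maximal torus of $N$.
\item[(A4)] The maximal unipotent subgroups of a reductive group have dimension $\frac12(\dim-\rk)$.
\end{enumerate}

\section{The Pukanszky condition}
In this section we prove the algebraic form of the main theorem. Throughout, $(\omega,\q_\pm)$ is a dipolarization of a complex Lie algebra $\g$, $G$ is the simply connected group, and $Q_\pm$ are the connected subgroups with Lie algebras $\q_\pm$.

If $f$ lies in the annihilator $\Ann\q_\pm$, then $\q_\pm$ is isotropic for $\omega_f$. Hence the action \eqref{eqn:action} restricts to an action of $Q_\pm$ on $\Ann\q_\pm$. We say that the \emph{Pukanszky condition} holds if both actions are transitive. This condition is not affected by dividing by an ideal contained in $\h$.

\begin{lemma}\label{lemma:pukanszky}
The dipolarization of a homogeneous pseudo-K\"ahler or Sasaki manifold of a unimodular group, acting effectively with compact isotropy, satisfies the Pukanszky condition.
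\end{lemma}
\begin{proof}
Let $f\in\Ann\q_\pm$. Since $\q_\pm$ is isotropic of codimension $n$, the rank of $\omega_f$ is at most $2n$. If $\omega_f^n\neq0$, then $\q_\pm$ is maximal isotropic, so $\q_\pm\cdot f=\Ann\q_\pm$ and the orbit of $f$ is open. In particular the orbit of $0$ is open. As $\Ann\q_\pm$ is connected, it suffices to show that $\omega_f^n$ never vanishes on it.

Let $\lie k$ be the isotropy algebra and $k$ its dimension. The Killing form $B$ of $\g$ is nondegenerate on $\lie k$, because the isotropy is compact and $\lie k$ meets the center trivially. Extend $B$ to $\Lambda^k\g$. By unimodularity, a volume form gives an equivariant isomorphism $*\colon\Lambda^{\dim\g-k}\g^*\to\Lambda^k\g$. Set
\[v_f=*\,\omega_f^n\quad\text{in the pseudo-K\"ahler case},\qquad v_f=*\bigl((\eta+f)\wedge\omega_f^n\bigr)\quad\text{in the Sasaki case}.\]
Then $f\mapsto B(v_f,v_f)$ is a $G$-invariant polynomial. It is nonzero at $0$, since $v_0$ spans $\Lambda^k\lie k^\C$. Being constant on an open subset of $\Ann\q_\pm$, it is constant on all of it. Hence $\omega_f^n\neq0$ there.
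\end{proof}

For the rest of the section we assume that the dipolarization is effective and satisfies the Pukanszky condition. Then \eqref{eqn:action} embeds $\g$ in the Lie algebra of affine transformations of $\g^*$. Let $\hat G$ and $\hat Q_\pm$ be the Zariski closures of the images of $G$ and $Q_\pm$. Let $U$ be the unipotent radical of $\hat G$, and $\hat H$ the identity component of the stabilizer of $0$ in $\hat G$.

By density, $\hat G$ acts on $\g$ by automorphisms and $f\mapsto\omega_f$ is $\hat G$-equivariant. In particular $\hat H$ preserves $\omega$. Similarly, $\hat Q_\pm$ preserves $\q_\pm$ and $\Ann\q_\pm$. Notice that $\hat H$ need not preserve $\q_\pm$. By (A1) we have $[\hat\g,\hat\g]\subset\g$, so $\hat\q_++\hat\q_-$ is a subalgebra; it is algebraic and contains $\g$. Therefore
\begin{equation}\label{eqn:hull}
\hat\g=\hat\q_++\hat\q_-,\qquad [\hat\h,\hat\h]\subset\hat\h\cap\g=\h.
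\end{equation}

\begin{lemma}\label{lemma:torus}
Let $C$ be a Levi subgroup of $\hat H$ and $T$ a maximal torus of $C$. Then:
\begin{enumerate}
\item $(C\cap\hat Q_\pm)^0$ is a Levi subgroup of $\hat Q_\pm$, and $T_\pm=(T\cap\hat Q_\pm)^0$ is a maximal torus of $\hat Q_\pm$;
\item $T$ is a maximal torus of $\hat G$;
\item the image of $\hat Q_\pm$ in $\hat G/U$ contains a maximal unipotent subgroup.
\end{enumerate}
\end{lemma}
\begin{proof}
A Levi subgroup of $\hat Q_\pm$ fixes a point of $\Ann\q_\pm$. By the Pukanszky condition we can conjugate it so that it fixes $0$, and hence lies in $(\hat H\cap\hat Q_\pm)^0$. This group is normal in $\hat H$ by \eqref{eqn:hull}. Thus a further conjugation, by an element of $\hat H$, gives a reductive subgroup of $C\cap\hat Q_\pm$ of the same dimension, which is again a Levi subgroup of $\hat Q_\pm$. It coincides with $(C\cap\hat Q_\pm)^0$, since the latter is normal in $C$ and therefore reductive. Together with (A3), this proves the first claim.

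Let $\lie u_\pm$ be the Lie algebra of the unipotent radical of $\hat Q_\pm$. Let $\lie v$ be the Lie algebra of a maximal unipotent subgroup of $C$, so that $\dim\lie c=\dim T+2\dim\lie v$. Since $\lie v\subset[\lie c,\lie c]\subset\h$, the sum $\lie v+\lie u_\pm$ is the Lie algebra of a unipotent subgroup of $\hat Q_\pm$. Denote by $d_\pm$ the dimension of its image in $\hat\g/\lie u$. By the first claim and \eqref{eqn:hull},
\[\hat\g=\lie c+(\lie v+\lie u_+)+(\lie v+\lie u_-).\]
All three summands contain $\lie v$, and $\lie c$ injects into $\hat\g/\lie u$. Hence
\[\dim\hat G/U\leq\dim\lie c+(d_+-\dim\lie v)+(d_--\dim\lie v)=\dim T+d_++d_-.\]
On the other hand $\dim T\leq\rk\hat G/U$, and $2d_\pm\leq\dim\hat G/U-\rk\hat G/U$ by (A4). So all these inequalities are equalities.
\end{proof}

\begin{proposition}\label{prop:structure}
Let $(\omega,\q_\pm)$ be an effective dipolarization of $\g$ that satisfies the Pukanszky condition. Let $\rr$ be the radical of $\g$ and $\pi\colon\g\to\s=\g/\rr$ the projection. Then:
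\begin{enumerate}
\item $\pi(\q_+)$ and $\pi(\q_-)$ are opposite parabolic subalgebras of $\s$, with common Levi factor $\pi(\h)$;
\item $\rr=(\rr\cap\q_+)+(\rr\cap\q_-)$;
\item $\psi([\g,\rr])=0$, i.e.\ $\rr$ is contained in the kernel of $d\psi$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\hat R$ be the radical of $\hat G$. Since $\g$ contains $[\hat\g,\hat\g]$, we have $\rr=\g\cap\hat\rr$ and $\hat\g/\hat\rr=\s$; thus $\pi$ extends to $\hat\g$.

Choose a Levi subgroup of $\hat G$ containing $T$. Its derived algebra lies in $\g$ and is mapped isomorphically to $\s$. By Lemma~\ref{lemma:torus}, it meets $\lie t$ in a Cartan subalgebra, which lies in $\hat\h\cap\g=\h$. Therefore $\pi(\lie t)$ is a Cartan subalgebra of $\s$ contained in $\pi(\h)$, and
\[\lie l:=\pi(\lie c)=\pi(\lie t)+\pi([\lie c,\lie c])\subset\pi(\h).\]
The subalgebra $\lie p_\pm=\pi(\q_\pm)$ contains a Cartan subalgebra, so it is its own normalizer; hence $\lie p_\pm=\pi(\hat\q_\pm)$. By Lemma~\ref{lemma:torus}, the corresponding group contains a maximal unipotent subgroup of $\hat G/\hat R$, as well as a maximal torus. Its Borel subgroups then have the same dimension as those of $\hat G/\hat R$, so $\lie p_\pm$ is parabolic. Moreover $\lie p_\pm=\lie l+\pi(\lie u_\pm)$, so $\lie l$ is a Levi factor of both and $2\dim\lie p_\pm=\dim\s+\dim\lie l$. Since $\lie p_++\lie p_-=\s$, we get $\lie p_+\cap\lie p_-=\lie l$, and therefore $\pi(\h)=\lie l$.

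Now write $x\in\rr$ as $x_++x_-$, with $x_\pm\in\q_\pm$. Then $\pi(x_+)=-\pi(x_-)$ lies in $\lie l$, so it equals $\pi(y)$ for some $y\in\h$. The decomposition $x=(x_+-y)+(x_-+y)$ proves the second claim.

For $x\in\hat\q_\pm$, let $\psi_\pm(x)=\pm\Tr(x|\g/\q_\pm)$. An element of $\lie t_+\cap\lie t_-$ preserves $\omega$, $\q_+$ and $\q_-$, so $\psi_+=\psi_-$ on $\lie t_+\cap\lie t_-$. Hence there is a linear form on $\lie t$ that restricts to $\psi_\pm$ on $\lie t_\pm$. By (A3),
\[\hat\rr=(\lie t\cap\hat\rr)\oplus\lie u,\qquad \hat\rr\cap\hat\q_\pm=(\lie t_\pm\cap\hat\rr)\oplus(\lie u\cap\hat\q_\pm).\]
Let $\delta\in\hat\rr^*$ be equal to this linear form on $\lie t\cap\hat\rr$, and zero on $\lie u$. Since $\psi_\pm$ vanishes on nilpotent elements, $\delta=\psi_\pm$ on $\hat\rr\cap\hat\q_\pm$. By the second claim, $\delta=\psi$ on $\rr$. As $[\g,\rr]\subset[\hat\g,\hat\rr]\subset\lie u$, the third claim follows.
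\end{proof}

\section{Unimodular groups}
In this section we draw the geometric consequences of Proposition~\ref{prop:structure}. Lie groups and Lie algebras are now real. We first show that in the pseudo-K\"ahler case the orbits of the radical are nondegenerate.

\begin{lemma}\label{lemma:levi}
Let $G$ be unimodular, $K$ a compact connected subgroup and $\omega$ an invariant symplectic form on $G/K$. Then $\g$ has a Levi decomposition $\s\ltimes\rr$ such that $\omega(\s,\rr)=0$.
\end{lemma}
\begin{proof}
Let $W$ be the space of $K$-invariant elements of $\Ann\lie k$, and $\lie z$ the centralizer of $\lie k$. The action \eqref{eqn:action} of $\lie z$ preserves $W$. For $f\in W$ the kernel of $\omega_f$ contains $\lie k$, so $\omega_f^n=P(f)\omega^n$ for a polynomial $P$. If $P(f)\neq0$, the map $x\mapsto x\hook\omega_f$ is a $K$-equivariant surjection $\g\to\Ann\lie k$; hence $\lie z\cdot f=W$, and the orbit of $f$ is open. Now $\lie z$ acts tracelessly on $\g/\lie k$, so $P$ is $\lie z$-invariant. Since $P(0)=1$, we get $P\equiv1$, and $W$ is a single orbit. Thus for every $f\in W$ the form $\omega_f$ is related to $\omega$ by an inner automorphism, and it suffices to prove the statement for one such form.

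Choose a $K$-invariant Levi subalgebra $\s$ (see \cite{Mostow}). By Whitehead's lemma, applied to the cocycle $\s\to\rr^*$, $x\mapsto (x\hook\omega)|_\rr$, there is a linear form $f$ on $[\s,\rr]$ such that $\omega(x,y)=f([x,y])$ for $x\in\s$, $y\in\rr$. It is unique, hence $K$-invariant. The normalizer of $\s$ is a $K$-invariant complement of $[\s,\rr]$ that contains $\lie k$. Extending $f$ by zero on it, we obtain $f\in W$ with $\omega_f(\s,\rr)=0$.
\end{proof}

Recall that a \emph{flag domain} is an open orbit of a connected real semisimple group in a flag manifold of its complexification; flag domains are simply connected \cite{Wolf}. We assume below that the isotropy is connected, which can be achieved by passing to a finite cover.

\begin{theorem}\label{thm:main}
Let $G$ be a connected unimodular Lie group with radical $R$, acting effectively on $M=G/K$ with $K$ compact and connected. Suppose that $G$ preserves a pseudo-K\"ahler or Sasaki structure of any signature, and set $S=G/R$. Then:
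\begin{enumerate}
\item there is an equivariant fibration $\pi\colon M\to S/L$, where $S/L$ has an invariant complex structure defined by opposite parabolic subalgebras with Levi factor $\lie l^\C$;
\item $\pi$ is holomorphic, meaning in the Sasaki case that $d\pi\circ\phi=J\circ d\pi$;
\item the (transverse) Ricci form of $M$ is the pull-back of an invariant form on $S/L$.
\end{enumerate}
In the pseudo-K\"ahler case $L$ is compact, $S/L$ is a flag domain, and the fibres are the orbits of $R$; they are nondegenerate complex submanifolds, and their induced metric is Ricci-flat.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma:pukanszky} and Remark~\ref{rem:effective}, the conclusions of Proposition~\ref{prop:structure} hold for $\g^\C$. Write $\pi(\h)=\lie l^\C$ with $\lie l\subset\s$. Since $\lie l$ is its own normalizer, the connected subgroup $L$ is closed, and it contains the image of $K$. The conjugate subalgebras $\pi(\q_\pm)$ define an invariant complex structure on $S/L$, for which the projection is holomorphic. The closed form $\rho=i\,d\psi$ has $\rr^\C+\h$ in its kernel, so it descends to $S/L$.

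In the pseudo-K\"ahler case $L$ is the image of $K$, so the fibres are the orbits of $R$. The space $S/L$ covers the open orbit of $\pi(\q_-)$ in its flag manifold, and therefore coincides with it. The fibres are nondegenerate by Lemma~\ref{lemma:levi}. For $x\in\rr^\C\cap\q_\pm$, the map $\ad x$ takes values in $\rr^\C$, so it has the same trace on $\g^\C/\q_\pm$ and on $\rr^\C/(\rr^\C\cap\q_\pm)$. Thus the Koszul form of the fibre is the restriction of $\psi$, which is closed.
\end{proof}

The Ricci form of a flag domain with compact isotropy is nondegenerate \cite{Koszul}. It therefore defines a \emph{canonical} pseudo-K\"ahler-Einstein metric, and a Sasaki-Einstein structure on the circle bundle of the canonical bundle. We can now show that there are no other examples. In particular, this determines the local geometry of all compact Sasaki-Einstein manifolds $\Gamma\backslash G/K$ whose structure is induced by an invariant one, with $K$ compact and $\Gamma$ a lattice.

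\begin{corollary}\label{cor:einstein}
In the hypotheses of Theorem~\ref{thm:main}, suppose that $M$ is Einstein with nonzero scalar curvature. If $M$ is pseudo-K\"ahler, then $G$ is semisimple and $M$ is a flag domain with a multiple of its canonical metric. If $M$ is Sasaki, then $\g$ is reductive with center of dimension at most one, and $M$ is locally isomorphic to the canonical circle bundle over a flag domain with compact isotropy.
\end{corollary}
\begin{proof}
The kernel of $d\psi$ is $\h$, so $\rr\subset\h$. This settles the pseudo-K\"ahler case. In the Sasaki case, Remark~\ref{rem:effective} shows that $\rr$ is central of dimension at most one. The transverse geometry, which determines $M$ locally, is that of $S/L$ with the metric given by its Ricci form. It remains to check that $\lie l$ is compactly embedded in $\s$.

If $\rr\neq0$, then $\lie l$ is the image of $\lie k$. If $\rr=0$, then $i\psi=(n+1)\eta$, since $\g$ has no nonzero closed $1$-forms. Relative to a Cartan subalgebra of $\h$, the form $\psi$ vanishes on the root spaces and restricts to a sum of roots. Hence the vector $X\in\lie l$ dual to $\eta$ under the Killing form is semisimple with imaginary eigenvalues, and $\eta(X)\neq0$. It is central in $\lie l=\lie k\oplus\R X$, which is therefore compactly embedded.
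\end{proof}

\begin{remark}
Some hypothesis on the isotropy is necessary. The quadric $\operatorname{Im}\langle u,v\rangle=1$ in $\C^2\times\C^2$ is a Sasaki-Einstein pseudosphere. The transformations $(u,v)\mapsto(Au,(A^*)^{-1}(v+Hu))$, with $A\in\mathrm{SL}(2,\C)$ and $H$ Hermitian, form a transitive unimodular group which is not reductive.
\end{remark}

We now specialize to left-invariant structures. The solvability statement in the next theorem is known for all unimodular symplectic Lie algebras \cite{Chu,LM}.

\begin{theorem}\label{thm:ricciflat}
Every unimodular pseudo-K\"ahler Lie algebra $\g$ is solvable and Ricci-flat. If $\g$ is completely solvable, it is isometric to a nilpotent pseudo-K\"ahler Lie algebra.
\end{theorem}
\begin{proof}
Here $\h=0$, so Proposition~\ref{prop:structure} gives $\s=0$ and $d\psi=0$.

Suppose $\g$ is completely solvable. By \eqref{eqn:hull}, $\hat H$ is abelian, so its maximal torus $T$ is unique and defined over $\R$. By Lemma~\ref{lemma:torus} and \eqref{eqn:hull}, we have $\hat G=U\rtimes T$ and $T=T_+T_-$, and complex conjugation interchanges $T_+$ and $T_-$. Since $\g$ acts with real eigenvalues, $T\cong\hat G/U$ is split over $\R$, so each of its subtori is stable under conjugation. Therefore $T=T_+=T_-$, and $T$ preserves both $\omega$ and $J$.

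The subalgebra $\g^\C+\lie t$ is the sum of $\lie t$ and a subalgebra of $\lie u$. By (A1) it is algebraic, so it equals $\hat\g$. Moreover $\g^\C\cap\lie t\subset\h=0$. Taking real points,
\[\g\rtimes\lie t_\R=\lie u_\R\rtimes\lie t_\R.\]
The simply connected group with this Lie algebra acts on the simply connected group $G$, preserving the pseudo-K\"ahler structure, with isotropy $\exp\lie t_\R$. The nilpotent subgroup $\exp\lie u_\R$ then acts simply transitively.
\end{proof}

For solvmanifolds this gives an indefinite analogue of the Calabi-Yau theorem.

\begin{corollary}
Let $M=\Gamma\backslash G$ be the quotient of a simply connected solvable Lie group by a lattice, with an invariant complex structure. Every invariant pseudo-K\"ahler metric on $M$ is Ricci-flat. If $G$ is completely solvable, every pseudo-K\"ahler form on $M$, invariant or not, is cohomologous to a Ricci-flat one.
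\end{corollary}
\begin{proof}
A group with a lattice is unimodular, which gives the first claim. Averaging the coefficients of a pseudo-K\"ahler form $\omega$ in an invariant frame gives an invariant closed $(1,1)$-form $\omega_0$. For completely solvable $G$, invariant forms compute the de Rham cohomology \cite{Hattori}, so $[\omega_0]=[\omega]$. Since $[\omega]^n\neq0$, the form $\omega_0$ is nondegenerate.
\end{proof}

\begin{theorem}\label{thm:sasaki}
Let $\g$ be a unimodular Lie algebra with a Sasaki structure of any signature. Then either
\begin{enumerate}
\item $\g$ is $\lie{su}(2)$ or $\lie{sl}(2,\R)$; or
\item $\g$ is solvable, $\xi$ is central, and $\g/\Span{\xi}$ is a Ricci-flat pseudo-K\"ahler Lie algebra, so that $\ric=-2g+(2n+2)\eta\otimes\eta$.
\end{enumerate}
In particular, there are no unimodular Sasaki-Einstein Lie algebras of dimension greater than three.
\end{theorem}
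\begin{proof}
If $\xi$ is central, apply Theorem~\ref{thm:ricciflat} and \eqref{eqn:transverse}. Otherwise the dipolarization, which has $\h=\C\xi$, is effective. By Proposition~\ref{prop:structure}, $\pi(\h)$ contains a Cartan subalgebra of $\s^\C$. It therefore suffices to prove that $\g$ is semisimple.

Suppose not, and let $V\subset\rr^\C$ be a minimal ideal of $\g^\C$. It is an irreducible $\hat G$-module, so $\hat G$ acts on it through the reductive group $\hat G/U$. Set $p=\eta|_V$. The coadjoint action gives
\[\Lie_{\g^\C}\,p=\{(x\hook d\eta)|_V\mid x\in\g^\C\}=\Ann(V\cap\h)\subset V^*.\]
Since $V\not\subset\h$, we have $p\neq0$. The maximal torus $T$ fixes $\eta$, hence $p$, so the fixed space $V^T$ is nonzero. The root decomposition of $\hat\g/\lie u$ shows that $\Lie_{\g^\C}\,p$ lies in the sum of the nonzero weight spaces of $V^*$, so it annihilates $V^T$. Hence $V^T=\h$.

Thus $\h\subset\rr^\C$, which forces $\s=0$. Then $V$ is one-dimensional by Lie's theorem, so $V=\h$, a contradiction.
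\end{proof}

\section{Existence of Einstein metrics on solvable Lie algebras}\label{sec:existence}
In this section we drop unimodularity and consider the Einstein condition on solvable Lie algebras. We begin by reducing the Sasaki case to the pseudo-K\"ahler one.

\begin{proposition}\label{prop:central}
Every solvable Sasaki-Einstein Lie algebra $\tilde\g$ has the form $\g\rtimes\Span{\xi}$. It is isometric to a Sasaki-Einstein Lie algebra $\g\times\R$ with central Reeb vector, and $\g$ is pseudo-K\"ahler-Einstein with nonzero scalar curvature. Conversely, if $\g$ has such a metric, then $\g\times\R$ has a Sasaki-Einstein structure.
\end{proposition}
\begin{proof}
By \eqref{eqn:koszul}, the form $i\psi-(n+1)\eta$ is closed. If $\xi$ were in $[\tilde\g,\tilde\g]$, this form would vanish on $\xi$. So would $\psi$, as $\ad\xi$ would be nilpotent; this contradicts $\eta(\xi)=1$. Hence $\Span{\xi}$ has a complementary ideal $\g$. Left translations by $G$ commute with the Reeb flow, which is right translation by $\exp t\xi$. Together they define a simply transitive action of $G\times\R$ that preserves the structure.

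Conversely, multiply the metric on $\g$ by a constant, possibly negative, so that $\rho=(2n+2)\omega$. The central extension by $2\omega$ is Sasaki-Einstein, and it splits because $\rho$ is exact.
\end{proof}

Now let $\g$ be a solvable Lie algebra of dimension $2n$ with a complex structure $J$. The closed $(1,1)$-form $\rho$ of \eqref{eqn:realkoszul} does not depend on a metric. A pseudo-K\"ahler-Einstein metric with nonzero scalar curvature exists if and only if $\rho$ is nondegenerate, and it is then unique up to scale.

Let $G^\C$ be the simply connected group with Lie algebra $\g^\C=\q_+\oplus\q_-$, acting on $(\g^\C)^*$ by the coadjoint action. Let $Z$ be the space of closed complex $1$-forms; it is fixed pointwise by $G^\C$. We identify each $\beta\in Z$ with the corresponding homomorphism $G^\C\to\C$. Set $I=-iJ$, so that $I=\pm1$ on $\q_\pm$. For $\alpha\in Z$, write
\[I\alpha=\alpha\circ I,\qquad\sigma_\alpha=d(I\alpha).\]
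Both $\q_+$ and $\q_-$ are isotropic for $\sigma_\alpha$.

By Lie's theorem, the weights of $\q_\pm$ on $\g^\C/\q_\pm$ are restrictions of weights of $\g^\C$ on itself. Hence $x\mapsto\Tr(\ad x|\g^\C/\q_\pm)$ extends to some $\chi_\pm\in Z$. Setting $\chi=\chi_++\chi_-$, we find $2\psi=I\chi+\chi_+-\chi_-$, so
\begin{equation}\label{eqn:chi}
\rho=\tfrac i2\sigma_\chi.
\end{equation}

A nonzero polynomial $F$ on $(\g^\C)^*$ is a \emph{semi-invariant} of \emph{weight} $\beta\in Z$ if $F(a\cdot f)=e^{-\beta(a)}F(f)$ for all $a\in G^\C$. We denote by $\Lambda\subset Z$ the span of the weights. Let $P(f)$ be the Pfaffian of $df$. If it is not identically zero, it is a semi-invariant of weight
\[\tau=\Tr\ad,\]
and $\{P\neq0\}$ is an open orbit, on which no semi-invariant vanishes.

Until Theorem~\ref{thm:existence}, we assume that the set $Z'=\{\alpha\in Z\mid P(I\alpha)\neq0\}$ is not empty. For $\alpha\in Z'$ and $\beta,\gamma\in Z$, define
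\[\langle\beta,\gamma\rangle_\alpha=-\beta(X_\gamma),\qquad\text{where }X_\gamma\hook\sigma_\alpha=I\gamma.\]
This is rational in $\alpha$. It is symmetric in $\beta,\gamma$, because $\beta(X_\gamma)=\sigma_\alpha(X_\beta,IX_\gamma)$. Up to a constant, it is the scalar product induced on $1$-forms by the metric $\sigma_\alpha(\cdot,J\cdot)$. We say that $\beta\in Z$ is \emph{entire} if there is a nonzero entire function $F_\beta$ on $Z$ such that
\[\partial_\gamma F_\beta(\alpha)=\langle\beta,\gamma\rangle_\alpha F_\beta(\alpha),\qquad\alpha\in Z',\ \gamma\in Z.\]
A sum of entire forms is entire.

\begin{lemma}\label{lemma:entire}
The weight $\beta$ of a semi-invariant $F$ is entire, with $F_\beta(\alpha)=F(I\alpha)$. Moreover, $\chi-\tau$ is entire.
\end{lemma}
\begin{proof}
The first claim follows from $\Lie_{X_\gamma}(I\alpha)=I\gamma$.

For the second, fix $\alpha_0\in Z'$ and set $f_0=I\alpha_0$. For $\gamma\in Z$, define $E_\gamma\in\g^\C$ by $E_\gamma\hook df_0=\gamma$. Then $\exp(E_\gamma)\cdot f_0=f_0+\gamma$. Write $\alpha=\alpha_0+\gamma$, with $\gamma$ small. The form $I\alpha\mp\gamma$ lies in the affine space $f_0+\Ann\q_\pm$, in which $Q_\pm\cdot f_0$ is open. So there are $a_\pm\in Q_\pm$, close to the identity and holomorphic in $\gamma$, such that $a_\pm\cdot f_0=I\alpha\mp\gamma$. Both $a_+\exp(E_\gamma)$ and $a_-\exp(-E_\gamma)$ map $f_0$ to $I\alpha$. Since the stabilizer of $f_0$ is discrete, they coincide:
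\[a(\alpha):=a_+\exp(E_\gamma)=a_-\exp(-E_\gamma).\]

For $a\in G^\C$, let $\Theta(a)$ be the determinant of $\Ad a\colon\q_+\to\g^\C/\q_-\cong\q_+$. Then
\[\Theta(\exp(-2E_\gamma))=\Theta(a_-^{-1}a_+)=e^{-\chi_-(a_-)}e^{(\tau-\chi_+)(a_+)}=e^{(\tau-\chi)(a(\alpha))}\,e^{(\chi_+-\chi_--\tau)(E_\gamma)}.\]
Since $E_\gamma$ is linear in $\gamma$, this shows that $\alpha\mapsto e^{(\tau-\chi)(a(\alpha))}$ extends to an entire function $F$ on $Z$. Differentiating $a(\alpha)\cdot f_0=I\alpha$ in a direction $\gamma'$ gives $(\partial_{\gamma'}a)a^{-1}=X_{\gamma'}$. Hence $\partial_{\gamma'}F=\langle\chi-\tau,\gamma'\rangle_\alpha F$ near $\alpha_0$, and therefore on the connected set $Z'$.
\end{proof}

Let $\mathcal E$ be the span of the entire forms; it contains $\Lambda$ and $\chi$. Let $p$ be an irreducible factor of the homogeneous polynomial $F_\tau(\alpha)=P(I\alpha)$. For entire $\beta$, let $\nu_p(\beta)\geq0$ be the order of vanishing of $F_\beta$ along $\{p=0\}$. This is the residue of the $1$-form $\langle\beta,\cdot\rangle$, so $\nu_p$ extends to a linear form on $\mathcal E$. By Lemma~\ref{lemma:entire},
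\begin{equation}\label{eqn:positive}
\nu_p(\chi)\geq\nu_p(\tau)>0.
\end{equation}

\begin{proposition}\label{prop:factor}
Every irreducible factor $p$ of $F_\tau$ satisfies
\[p(\alpha)=\Bigl(\frac{\nu_p(\alpha)}{\nu_p(\tau)}\Bigr)^{\deg p}p(\tau),\qquad\alpha\in\mathcal E.\]
If $\sigma_\chi$ is nondegenerate, then
\begin{equation}\label{eqn:gram}
\langle\beta,\gamma\rangle_\chi=\sum_p\frac{\deg p}{\nu_p(\chi)}\,\nu_p(\beta)\nu_p(\gamma),\qquad\beta,\gamma\in\Lambda.
\end{equation}
\end{proposition}
\begin{proof}
If $\beta$ is entire, $\langle\beta,\gamma\rangle-\nu_p(\beta)\,\partial_\gamma p/p$ is holomorphic near a generic point of $\{p=0\}$. Since $\langle\beta,\tau\rangle=\langle\tau,\beta\rangle$, the polynomial
\[\nu_p(\tau)\,\partial_\beta p-\nu_p(\beta)\,\partial_\tau p\]
vanishes on $\{p=0\}$. Its degree is less than that of $p$, so it is zero. By linearity, for every $\alpha\in\mathcal E$ the polynomial $p$ is constant in the direction $\alpha-\frac{\nu_p(\alpha)}{\nu_p(\tau)}\tau$. As $p$ is homogeneous, the first formula follows.

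If $\beta$ is a weight, $F_\beta$ is a polynomial without zeros in $Z'$, hence a constant multiple of $\prod p^{\nu_p(\beta)}$. Its logarithmic derivative at $\chi$ in the direction $\gamma$, computed with the first formula, gives \eqref{eqn:gram}.
\end{proof}

\begin{theorem}\label{thm:existence}
Let $\g$ be a solvable Lie algebra with a complex structure $J$, and let $\tau=\Tr\ad$. The following are equivalent:
\begin{enumerate}
\item $(\g,J)$ has a pseudo-K\"ahler-Einstein metric with nonzero scalar curvature;
\item $d(\tau\circ J)$ is nondegenerate;
\item $d(\alpha\circ J)$ is nondegenerate for some $\alpha\in\Lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eqn:chi}, the three conditions say that $F_\tau$ is nonzero at $\chi$, at $\tau$, and at some point of $\Lambda$, respectively. Each of them implies that $Z'$ is not empty and $\tau\in\Lambda$. By Proposition~\ref{prop:factor}, if $F_\tau(\tau)=0$ then $F_\tau$ vanishes on all of $\mathcal E$. If $F_\tau(\tau)\neq0$, the same proposition and \eqref{eqn:positive} give $F_\tau(\chi)\neq0$.
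\end{proof}

The hypothesis of the next corollary concerns only the Lie algebra. It is satisfied by the Lie algebras of Iwasawa type that occur in the Riemannian theory \cite{Heber}.

\begin{corollary}\label{cor:iwasawa}
Let $\g=\lie n\rtimes\lie a$, where $\lie n$ is nilpotent and $\lie a$ is abelian, acting on $\lie n$ diagonalizably over $\R$ with no zero weight. If a complex structure on $\g$ has an exact pseudo-K\"ahler form, then it has a pseudo-K\"ahler-Einstein metric with nonzero scalar curvature. In particular, $\g\times\R$ has a Sasaki-Einstein structure if and only if it has a Sasaki structure.
\end{corollary}
\begin{proof}
Let $\omega=df_0$ and $r=\dim\lie a=\dim Z$. The orbit of $f_0$ is open, so the generic orbits of the unipotent group $\exp\lie n^\C$ have codimension $r$. By Rosenlicht's theorems \cite{PV}, this group has $r$ algebraically independent invariant polynomials $F_1,\dots,F_r$. We can choose them to be eigenvectors of $\lie a$, i.e.\ semi-invariants, with real weights $\beta_j$. The $\beta_j$ are linearly independent, because the forms $d\log F_j$ are independent at some point of the open orbit. Thus $\Lambda=Z$.

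We claim that no nonzero element of $Z$ vanishes on $\q_+$. Since $Q_+\cdot f_0$ is open in $f_0+\Ann\q_+$, the form $\sum c_j\beta_j$ vanishes on $\q_+$ if and only if $\sum c_j\,d\log F_j$ vanishes on this affine space. Factoring the restrictions of the $F_j$ into irreducibles, we see that this is a linear system in the $c_j$ with integer coefficients. So the space of solutions is spanned by real forms. A real form that vanishes on $\q_+$ is zero, which proves the claim.

It follows that $\q_\pm$ projects onto $\lie a^\C$, so it contains an element $x$ such that $\ad x$ is invertible on $\lie n^\C$. Then $\q_\pm\cap\lie n^\C=[\q_\pm,\q_\pm]$, on which $f_0$ vanishes. Hence $f_0|_{\q_\pm}$ extends to some $\alpha_\pm\in Z$, and $2f_0=I(\alpha_+-\alpha_-)+\alpha_++\alpha_-$. Thus $\omega=\sigma_\alpha$ for some $\alpha\in\Lambda$, and Theorem~\ref{thm:existence} applies.

Finally, the Reeb vector of a Sasaki structure on $\g\times\R$ spans the central factor, so the structure induces an exact pseudo-K\"ahler form on $\g$. We conclude by Proposition~\ref{prop:central}.
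\end{proof}

\section{Construction of Sasaki-Einstein solvmanifolds}\label{sec:construction}
In this section we describe Einstein metrics in terms of their K\"ahler reduction by a one-dimensional ideal. In indefinite signature such a reduction requires the ideal not to be lightlike, which is part of the $\lie z$-standard assumption in \cite{CRS1,CRS2}. For Einstein metrics this is automatic.

\begin{lemma}\label{lemma:nonnull}
Let $\g$ be a solvable pseudo-K\"ahler-Einstein Lie algebra with nonzero scalar curvature. Let $b\neq0$ span an ideal, with $[x,b]=\lambda(x)b$. Then $g(b,b)\neq0$, and $(Jb)^\flat$ is a nonzero multiple of $\lambda$.
\end{lemma}
\begin{proof}
Writing $\omega=df$, we get $b\hook\omega=f(b)\lambda$, which proves the second claim. Regarded as a linear function on $(\g^\C)^*$, $b$ is a semi-invariant of weight $\lambda$. Since $F_\lambda$ has degree one, $\nu_p(\lambda)>0$ for some $p$. Then $\langle\lambda,\lambda\rangle_\chi>0$ by \eqref{eqn:positive} and \eqref{eqn:gram}. Hence $Jb$ is not lightlike, and neither is $b$.
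\end{proof}

\begin{theorem}\label{thm:soliton}
Let $(\check\g,\check g,J,\check\omega)$ be a solvable pseudo-K\"ahler Lie algebra, with a derivation $D$ that commutes with $J$ and satisfies the soliton equation
\begin{equation}\label{eqn:soliton}
\Ric=-\id+D+D^*.
\end{equation}
Then $m=1+\frac12\Tr D$ is positive. Define $\g=\check\g\oplus\Span{b,e}$ by
\[[x,y]=[x,y]_{\check\g}+\tfrac1m\bigl(\check\omega(Dx,y)+\check\omega(x,Dy)\bigr)b,\qquad [e,x]=Dx,\qquad [e,b]=b,\qquad [b,x]=0,\]
for $x,y\in\check\g$. Then $\g$ is pseudo-K\"ahler with $\Ric=-\id$, relative to
\[Jb=e,\qquad g=\check g+m(e^*\otimes e^*+b^*\otimes b^*).\]

Conversely, every solvable pseudo-K\"ahler Lie algebra with $\Ric=-\id$ that has a one-dimensional ideal arises in this way. In particular, every completely solvable Sasaki-Einstein Lie algebra is isometric to the Sasaki extension $\g\times\R$ of such a Lie algebra, with the metric rescaled as in Proposition~\ref{prop:central}.
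\end{theorem}
\begin{proof}
For a $2$-form $\theta$, write $\theta^D=\theta(D\cdot,\cdot)+\theta(\cdot,D\cdot)$. Consider brackets and an almost complex structure of the form given in the statement, but with $[x,y]=[x,y]_{\check\g}+\theta(x,y)b$ for an arbitrary $\theta$. The Jacobi identity says that $\check\g$ is a Lie algebra, $D$ a derivation, and $\theta$ a closed form with $\theta^D=\theta$. Integrability says that $J$ is integrable on $\check\g$, $[D,J]=0$, and $\theta$ has type $(1,1)$.

Under these conditions, \eqref{eqn:realkoszul} gives $\kappa|_{\check\g}=\check\kappa$ and $\kappa(b)=2+\Tr D=2m$. Since $\exp tD$ is an automorphism of $(\check\g,J)$, we have $\check\kappa\circ D=0$ and $\check\rho^D=0$. Therefore
\begin{equation}\label{eqn:extension}
-\rho=(m\theta-\check\rho)+m\,e^*\wedge b^*.
\end{equation}

Equation \eqref{eqn:soliton} is equivalent to $\check\omega^D=\check\omega+\check\rho$. If it holds, then $(\check\omega^D)^D=\check\omega^D$, and so $(\exp tD)^*\check\omega=e^t\check\omega^D-\check\rho$. Taking top exterior powers shows that $e^{t\Tr D}$ is a polynomial in $e^t$; hence $\Tr D\geq0$. The form $\theta=\frac1m\check\omega^D$ satisfies all the conditions above, and \eqref{eqn:extension} gives $\rho=-\omega$.

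Conversely, suppose $\rho=-\omega$ and $b$ spans an ideal. By Lemma~\ref{lemma:nonnull}, we can rescale $b$ so that $e=Jb$ satisfies $[e,b]=b$. Moreover
\[V=\Span{b,e}^\perp=\ker\lambda\cap J\ker\lambda\]
is a nondegenerate complement of $\Span{b}$ in the ideal $\ker\lambda$. Identify $V$ with $\check\g=\ker\lambda/\Span{b}$. For $x\in V$, the vanishing of the Nijenhuis tensor on $(b,x)$ reads $[e,Jx]=J[e,x]$. As $[\g,\g]\subset\ker\lambda$, this implies $[e,V]\subset V$. Thus the brackets have the form considered above, with $D=\ad e|_V$. By \eqref{eqn:extension}, $m\neq0$ and $\check\omega=m\theta-\check\rho$. Hence $\check\omega^D=m\theta=\check\omega+\check\rho$, as required.

The last claim follows from Proposition~\ref{prop:central}, because a nonzero completely solvable Lie algebra has a one-dimensional ideal.
\end{proof}

Recall from \cite{CRS1} that a Sasaki Lie algebra is $\lie z$-standard if it is an orthogonal semidirect product $\lie n\rtimes\Span{e_0}$, with $\lie n$ nilpotent and $\phi(e_0)$ central in $\lie n$. The construction of \cite{CRS2} is the case of Theorem~\ref{thm:soliton} in which $\check\g$ is nilpotent, so that $D+D^*=\id$.

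\begin{corollary}\label{cor:rankone}
Every solvable Sasaki-Einstein Lie algebra whose nilradical has codimension one is isometric to a $\lie z$-standard one.
\end{corollary}
\begin{proof}
Let $\g$ be as in Proposition~\ref{prop:central}. It is not unimodular, and its nilradical has codimension at most one, so the nilradical is $\ker\tau$. Let $b$ span an ideal of $\g^\C$, with weight $\lambda$. Then $b\hook\omega$ is a nonzero multiple of $\lambda$, which is a multiple of $\tau$. Hence we can take $b$ real, and it is central in $\ker\tau$. By Lemma~\ref{lemma:nonnull}, $Jb$ is orthogonal to $\ker\tau$ and not lightlike. Its lift to $\ker\eta\subset\g\times\R$, normalized, is the required vector $e_0$.
\end{proof}

\begin{example}
Let $A=\R[\epsilon]/(\epsilon^2)$ and $\check\g=A\oplus A$, with
\[[(u,v),(u',v')]=(0,uv'-u'v),\qquad J(u,v)=(v,-u)\]
(see \cite{BS}). Write $v=v_0+v_1\epsilon$ and regard $v_0,v_1$ as elements of $\check\g^*$. Then $dv_1$ is an exact pseudo-K\"ahler form, whereas $\check\rho=2dv_0$ is degenerate. Thus Corollary~\ref{cor:iwasawa} does not extend to all completely solvable Lie algebras.

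On the other hand, let $D$ be the derivation induced by $\epsilon\,\partial_\epsilon$. The pseudo-K\"ahler form $\check\omega=dv_1-2dv_0$ satisfies $\check\omega^D=dv_1=\check\omega+\check\rho$. By Theorem~\ref{thm:soliton}, we obtain a Sasaki-Einstein solvmanifold of dimension $7$ whose K\"ahler reduction has nonzero nilpotent Ricci operator.
\end{example}

\end{document}
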